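\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{L}}
\newcommand{\PSU}{\operatorname{U}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tw}[1]{{}^#1\!}
\newcommand{\seq}[1]{\langle#1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmW}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title[Baer--Suzuki theorems for words]{The Guralnick--Malle commutator
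conjecture and Baer--Suzuki theorems for arbitrary words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a conjugacy class of $p$-elements of a finite group $G$ such that
$[c,d]$ is a $p$-element for all $c,d\in C$. Guralnick and Malle conjectured
that $C\subseteq O_p(G)$ if $p\ne5$. We settle this conjecture: it is true
for $p=2$ and for all $p\ge7$, and it is false for $p=3$, where $\PSL_2(8)$
is the only minimal counterexample. We then replace the commutator by an
arbitrary group word. For each word, and all but finitely many primes, we
decide whether the resulting criterion for membership in $O_p(G)$ is valid.
The answer depends only on the exponent sum and the abelianised Fox
derivatives of the word.
\end{abstract}

\maketitle

\section{Introduction}

Our first result recognises the largest normal $p$-subgroup of a finite group
from the orders of commutators within one conjugacy class.

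\begin{thmA}
Let $G$ be a finite group, $p$ a prime, and $x\in G$ a $p$-element such that
$$[x,x^g]\text{ is a $p$-element for every $g\in G$.}\leqno{(*)}$$
If $p\notin\{3,5\}$, then $x\in O_p(G)$. If $p\in\{3,5\}$ and
$x\notin O_p(G)$, then there are subgroups $N\trianglelefteq H\le G$ such that
$x\in H$, the element $xN$ has order $p$, and
$$H/N\cong\PSL_2(8)\quad(p=3),\qquad H/N\cong\fA_5\quad(p=5).$$
The elements of order $3$ in $\PSL_2(8)$ and of order $5$ in $\fA_5$ do
satisfy $(*)$.
\end{thmA}

A nilpotent subgroup is subnormal exactly when it lies in the Fitting
subgroup, so we obtain:

\begin{corB}
A nilpotent subgroup $A$ of order prime to $15$ in a finite group $G$ is
subnormal if and only if, for each prime $p$, all $p$-elements of $A$
satisfy $(*)$.
\end{corB}

For such subgroups this strengthens a classical criterion
(see \cite[7.3.3]{LS}).

\begin{thmW}[Wielandt]
A subgroup $A$ of a finite group $G$ is subnormal provided that it is
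subnormal in $\seq{A,A^{a^g}}$ whenever $a\in A$ and $g\in G$.
\end{thmW}

Indeed, for a $p$-group $A$ Wielandt requires all of $\seq{A,A^{a^g}}$ to be a
$p$-group, whereas $(*)$ concerns only its element $a^{-1}a^{a^g}$.

Wielandt's criteria, and the Baer--Suzuki theorem which they contain, have
been sharpened in two directions. One may test fewer elements $g$, as
Fumagalli and Malle do in \cite{FM}. Or one may test a single element in
place of a subgroup. Thus a class $C$ of $p$-elements lies in $O_p(G)$ if
$CC^{-1}$ consists of $p$-elements; see Xiao \cite{X}, Guralnick and Robinson
\cite{GR}, and Guralnick and Malle \cite[Thm.~1.4]{GM}. The last paper reaches
the same conclusion, for $p\ne5$, when $C$ lies in a normal set of
$p$-elements closed under commutators. It also contains the example $\fA_5$,
and conjectures that $(*)$ suffices for all $p\ne5$ \cite[Conj.~1.3]{GM}.
Theorem~A decides this conjecture for every prime. The example $\PSL_2(8)$ is
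implicit in a remark of Guralnick, Tong-Viet and Tracey on iterated
commutators, which follows \cite[Conj.~1]{GTT}.

It is natural to ask which words can take the place of $ab^{-1}$ and $[a,b]$.
Let $w$ be an element of the free group of rank $k$. We say that $w$
\emph{detects $O_p$} if, for all finite groups $G$ and $p$-elements $x\in G$,
the condition
$$w(c_1,\ldots,c_k)\text{ is a $p$-element for all }c_1,\ldots,c_k\in x^G
  \leqno{(*_w)}$$
implies $x\in O_p(G)$. Call $w$ \emph{balanced} if the sum of all its
exponents is zero. Then, in the free group on $x,y_1,\ldots,y_k$, the element
$w(x^{y_1},\ldots,x^{y_k})$ is a product of conjugates $(y_i^{\pm1})^{x^j}$.
Let $d_{ij}$ be the exponent sum of $y_i^{x^j}$ in this product, and put
$$D_i=\sum_jd_{ij}t^j\in\ZZ[t,t^{-1}],\qquad D_w=\gcd(D_1,\ldots,D_k).$$
Up to normalisation and a factor $t-1$, these are the abelianised Fox
derivatives and the Alexander polynomial of $w$. A prime $p$ is
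\emph{admissible} for $w$ if $w$ is balanced and the $D_i$ have no common zero
$\zeta\ne1$ of $p$-power order in any finite field.

\begin{thmC}
For every word $w$ there is a constant $n_w$ such that the following hold for
all primes $p$.
\begin{enumerate}
\item[\rm(i)] If $p$ is not admissible, then $w$ does not detect $O_p$.
\item[\rm(ii)] Let $p$ be admissible, and let $x\notin O_p(G)$ be a
$p$-element of a finite group $G$ satisfying $(*_w)$. Then there are
$N\trianglelefteq H\le G$ with $x\in H\setminus N$ such that $H/N$ is
non-solvable of order at most $n_w$ and $O_p(H/N)=1$.
\end{enumerate}
In particular, for $p>n_w$ the word $w$ detects $O_p$ if and only if $p$ is
admissible.
\end{thmC}

\begin{corD}
For a word $w$ the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $w$ detects $O_p$ for infinitely many primes $p$;
\item[\rm(ii)] $w$ detects $O_p$ for all but finitely many primes $p$;
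\item[\rm(iii)] $w$ is balanced and $D_w$ is, up to a factor $\pm t^j$, a
product of cyclotomic polynomials.
\end{enumerate}
\end{corD}

For example, the Engel commutator $[g,{}_mx]$ is a balanced word in $x$ and
$x^g$ with $D_w=(t-1)^m$. Hence, if $p$ is large in terms of $m$, a
$p$-element $x$ lies in $O_p(G)$ as soon as all $[g,{}_mx]$ are $p$-elements.
For each $m$ this proves \cite[Conj.~1]{GTT} for all but finitely many primes;
that conjecture assumes in addition that products of two such commutators are
$p$-elements.

Both theorems rest on the description of cyclic weakly subnormal subgroups in
\cite{GTT}, and hence on the classification of finite simple groups. The
relation between zeros of Alexander polynomials and metabelian quotients goes
back to Burde and de Rham in knot theory. Point counting was applied to word
criteria for solvability in \cite{BGG}. We give no explicit value of $n_w$ for
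general $w$. For $p=3,5$ we determine the minimal counterexamples to $(*)$
implying $x\in O_p(G)$, but not all of them.

Section~\ref{sec:as} examines $(*)$ in the almost simple groups that arise,
and Section~\ref{sec:A} deduces Theorem~A. Theorem~C and Corollary~D are
proved in Section~\ref{sec:words}.

\section{Almost simple groups}\label{sec:as}

\subsection{Notation and preliminary results}

Groups act on the right, and $[a,b]=a^{-1}b^{-1}ab$. Let $x$ be a $p$-element
of a finite group $G$. The pair $(G,x)$ \emph{involves} the pairs $(H/N,xN)$
with $N\trianglelefteq H\le G$ and $x\in H$. Conditions $(*)$ and $(*_w)$ pass
to involved pairs. Note that $(*)$ is $(*_w)$ for $w=[a,b]$.

We call $(G,x)$ \emph{minimal} if $x\notin O_p(G)$ but $xN\in O_p(H/N)$ for
every involved pair of smaller order. Then $O_p(G)=Z(G)=1$, and $\seq x$ is
weakly subnormal, that is, subnormal in every proper overgroup but not in $G$.
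So \cite[Thms.~1 and~3, Table~1]{GTT} give the following list. We have
enlarged it harmlessly by allowing $\PSL_3(q)$ in (2.4) and the Monster in
(2.6).

\begin{prop}\label{prop:list}
A minimal pair $(G,x)$ satisfies one of the following.
\begin{enumerate}
\item[\rm(1)] $G=V\rtimes\seq x$, where $V$ is a faithful irreducible
$\FF_r\seq x$-module for a prime $r\ne p$.
\item[\rm(2)] $p$ is odd, $G$ is simple with cyclic Sylow $p$-subgroups,
$M=N_G(\seq x)$ is a maximal subgroup, and one of the following holds:
\begin{enumerate}
\item[\rm(2.1)] $G=\fA_p$ with $p\ge13$;
\item[\rm(2.2)] $G=\PSL_2(p)$ with $p\ge5$;
\item[\rm(2.3)] $G=\PSL_2(q)$ with $p\mid q+1$;
\item[\rm(2.4)] $G=\PSL_n(q)$ or $\PSU_n(q)$ with $n$ an odd prime, $p$ is a
primitive prime divisor of $q^n-1$ or $q^{2n}-1$ respectively, and $|M|$ is odd;
\item[\rm(2.5)] $G=\tw2B_2(q)$, ${}^2G_2(q)$, $\tw3D_4(q)$, $\tw2F_4(q)$ or
$E_8(q)$, and $p$ is a primitive prime divisor of $q^e-1$, where $e=4,6,12,12$
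in the first four cases and $e\in\{15,30\}$ in the last;
\item[\rm(2.6)] $(G,M)$ is one of $(M_{23},23{:}11)$, $(J_1,19{:}6)$,
$(J_4,29{:}28)$, $(J_4,43{:}14)$, $(Ly,37{:}18)$, $(Ly,67{:}22)$,
$(Fi_{24}',29{:}14)$, $(\mathbb B,47{:}23)$, $(\mathbb M,59{:}29)$.
\end{enumerate}
In cases {\rm(2.3)--(2.5)} the element $x$ is regular semisimple.
\item[\rm(3)] $G$ is $\tw2B_2(32).5$, $\PSL_2(8).3$ or $M_{10}$, and $x$ is an
element outside the socle of order $25$, $9$ or $8$ respectively.
\item[\rm(4)] $p=2$, $G=\PSL_2(q)$ or $\PGL_2(q)$ for a prime
$q\equiv7\pmod8$, and $x$ has order at least $8$.
\item[\rm(5)] $p=2$ and $G=(S_1\times\cdots\times S_m)\seq x$, where $m>1$ and
$x$ permutes the factors of the socle cyclically. Here $S_i\cong\PSL_2(q)$,
with $q=9$ or $q\ge7$ a Mersenne prime.
\end{enumerate}
\end{prop}

The goal of this section is the next statement.

\begin{thm}\label{thm:as}
Let $(G,x)$ be a minimal pair satisfying $(*)$, with $G$ almost simple. Then
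either $G\cong\fA_5$ and $x$ has order $5$, or $G\cong\PSL_2(8)$ and $x$ has
order $3$.
\end{thm}

For the rest of the section $(G,x)$ is such a pair, so it belongs to case (2),
(3) or (4), and $C=x^G$. For $g\in G$ write $g_i=g^{x^i}$. Expanding the
commutator gives an identity valid in any group:
\begin{equation}\label{eq:comm}
[x,x^g]=g_1^{-1}g_2\,g_1^{-1}g_0.
\end{equation}

\begin{lem}\label{lem:odd}
In case {\rm(2)} the order of $M$ is even.
\end{lem}

\begin{proof}
Suppose that $|M|$ is odd. The normaliser of every non-trivial $p$-subgroup is
conjugate to $M$. An involution $s$ inverts the $p$-element $[x,x^s]$, which
is therefore trivial. So $\seq{x,x^s}$ is a $p$-group, hence cyclic, and
$s\in M$. This is absurd.
\end{proof}

\begin{lem}\label{lem:count}
Let $G$ act on a set $\Omega$ so that no non-trivial $p$-element of $G'$ has a
fixed point, and let $\omega\in\Omega$. Then $c\mapsto(\omega c,\omega c^2)$
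is injective on $C$. In particular $|G|\le|\Omega|^2|C_G(x)|$.
\end{lem}

\begin{proof}
If $c,d\in C$ have the same image, then
$\omega cd=\omega d^2=\omega c^2=\omega dc$. So $cdc^{-1}d^{-1}$ fixes
$\omega$. Being conjugate to the $p$-element $[c,d]$, it is trivial. Now
$cd^{-1}$ is a $p$-element of $G'$ fixing $\omega$, and $c=d$.
\end{proof}

Table~\ref{tab} lists actions to which Lemma~\ref{lem:count} applies. For the
groups of Lie type, $\Omega$ is a class of maximal parabolic subgroups of the
socle. For $J_4$, $Ly$ and $Fi_{24}'$ the point stabilisers are
$2^{11}{:}M_{24}$, $G_2(5)$ and $Fi_{23}$; see \cite{Atlas}. In each row
$|G|>|\Omega|^2|C_G(x)|$, so these cases do not occur.

\begin{table}[htbp]
\caption{Cases excluded by Lemma~\ref{lem:count}.}\label{tab}
$\begin{array}{|l|c|c|c|}\hline
G&|G|&|\Omega|&|C_G(x)|\\ \hline
\fA_p&p!/2&p&p\\
J_4&>8\cdot10^{19}&173067389&\le43\\
Ly&>5\cdot10^{16}&8835156&\le67\\
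Fi_{24}'&>10^{24}&306936&29\\
\PSL_2(8).3&1512&9&9\\
\tw2B_2(32).5&5\cdot31\cdot1024\cdot1025&1025&\le125\\
{}^2G_2(q),\ p\mid q-\sqrt{3q}+1&q^3(q^3+1)(q-1)&q^3+1&q-\sqrt{3q}+1\\
\tw3D_4(q)&>q^{28}/2&<2q^9&<q^4\\
\tw2F_4(q),\ q\ge8&>q^{26}/2&<2q^{10}&<2q^2\\
E_8(q)&>q^{247}&<3q^{57}&<2q^8\\ \hline
\end{array}$
\end{table}

\subsection{The case of sporadic groups}

\begin{prop}\label{prop:spor}
The group $G$ is not sporadic.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:odd} and Table~\ref{tab}, only $G=J_1$ with $p=19$ is left.
Here $|C|=9240$. The group acts transitively, with stabiliser $\PSL_2(11)$, on
the $266$ vertices of the Livingstone graph, which has valency $11$. The
adjacency matrix has eigenvalues $11$, $4$, $1$, $(-7\pm\sqrt5)/2$, and its
eigenspaces are irreducible of dimensions $1,76,77,56,56$
\cite[\S13.5]{BCN}. The traces of $x$ on them are $1,0,1,-1,-1$ \cite{Atlas}.
So $x$ maps exactly $11+1+7=19$ vertices to a neighbour.

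Consequently a given vertex $\omega$ is mapped to a neighbour by
$9240\cdot19/266=660$ elements $c\in C$. For these $c$, the vertex
$\omega c^2$ is adjacent to $\omega c$, so there are at most $11^2$
possibilities for $(\omega c,\omega c^2)$. This contradicts
Lemma~\ref{lem:count}.
\end{proof}

\subsection{Classical groups}

\begin{prop}\label{prop:class}
Theorem~\ref{thm:as} holds in cases {\rm(2.2)}, {\rm(2.3)} and {\rm(4)}.
Moreover $G\ne M_{10}$.
\end{prop}

\begin{proof}
Put $u(a)=\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ and
$v(b)=\left(\begin{smallmatrix}1&0\\b&1\end{smallmatrix}\right)$.

\smallskip\noindent
{\bf Case 1.} $G=\PSL_2(p)$.

Up to an automorphism, $x$ is the image of $u(1)$. This is conjugate to
$v(-a^2)$ for all $a\in\FF_p^\times$, and $\tr[u(1),v(-a^2)]=2+a^4$. By $(*)$
this trace is $\pm2$. So $a^4=-4$ for all $a\ne0$, and $p=5$.

\smallskip\noindent
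{\bf Case 2.} $(G,x)$ is as in (2.3) or (4).

Now $x$ is the image of an irreducible matrix $c\in\GL_2(q)$, and the order of
$x$ is neither $2$ nor $4$. Put $\kappa=\tr(c)^2/\det(c)$, which is non-zero.
The determinant maps the centraliser of $c$ onto $\FF_q^\times$, so every
matrix $d$ with the characteristic polynomial of $c$ is $\SL_2(q)$-conjugate
to $c$. For such $d$ the Fricke trace identity reads
$$\tr[c,d]=z^2-\kappa z+2\kappa-2,\qquad z=\tr(c^{-1}d).$$
Every $z\in\FF_q$ occurs. To see this, write the matrix algebra as
$K\oplus K\iota$, where $K=\FF_q[c]$ and $\iota$ is the Frobenius map of $K$.
The element $\alpha+\beta\iota$ has trace $\alpha+\alpha^q$ and determinant
$\alpha^{q+1}-\beta^{q+1}$. Choose $\alpha$ so that $\alpha$ and
$c^{-1}\alpha$ have the required traces, and then $\beta$ to adjust the
determinant.

Let $Y$ be the set of all $\tr[c,d]$, and $E$ the set of $y\in\FF_q$ for which
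$X^2-yX+1$ is irreducible. Non-trivial $p$-elements of $\PSL_2(q)$ lift to
irreducible matrices. For odd $q$ we have $[c,d]\ne-1$, as $\tr c\ne0$. Thus
$(*)$ gives
\begin{equation}\label{eq:Y}
Y\subseteq E\cup\{2\}.
\end{equation}

Suppose that $q$ is odd. Then $Y=\{\mu+a^2\mid a\in\FF_q\}$ with
$\mu=2-(\kappa-4)^2/4$. Both sides of \eqref{eq:Y} have $(q+1)/2$ elements, so
they are equal. As $E=-E$ and $q>3$, summing their elements gives $\mu/2=2$.
Hence $(\kappa-4)^2=-8$, which excludes $q=5,7$. For $q\ge9$ the first three
power sums of the non-zero squares vanish, so summing cubes gives
$\mu^3/2=8$. Therefore the characteristic is $3$ and $\kappa\in\{0,2\}$. But
then $x$ has order $2$ or $4$.

So $q$ is even. Let $\Tr$ be the trace to $\FF_2$. Then
$Y=\{y\mid\Tr(y/\kappa^2)=0\}$ and $E=\{y\ne0\mid\Tr(1/y)=1\}$. By
\eqref{eq:Y},
$$\sum_{y\ne0}\bigl(1+(-1)^{\Tr(y/\kappa^2)}\bigr)(-1)^{\Tr(1/y)}=2-q.$$
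Thus the Kloosterman sum $\sum_{y\ne0}(-1)^{\Tr(y/\kappa^2+1/y)}$ equals $3-q$.
Its absolute value is at most $2\sqrt q$ \cite[Thm.~5.45]{LN}, whence
$q\le8$. If $q=4$, then $G\cong\fA_5$ and $p=5$. If $q=8$, then $E$ consists
of $1$ and the three non-zero elements of trace zero. The three non-zero
elements of $Y$ have sum zero, so $Y=\ker\Tr$. Hence $\kappa=1$ and $x$ has
order $3$.

\smallskip\noindent
{\bf Case 3.} $G=M_{10}$.

Let $\nu$ generate $\FF_9^\times$. The elements of order $8$ in $G$ are all
conjugate under automorphisms, so we may take $x\colon z\mapsto\nu/z^3$ on the
projective line. Let $g$ be the translation $z\mapsto z+a$, with $a\ne0$. Then
$g_0,g_1,g_2$ are the M\"obius transformations with matrices $u(a)$, $v(b)$,
$u(a')$, where $b=a^3/\nu$ and $a'=a/\nu^2$. By \eqref{eq:comm}, $[x,x^g]$ is
represented by a matrix of trace
$$2-2b(a+a')+b^2aa'=1+a^4(\nu^{-1}+\nu^{-3}).$$
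Since $\nu^{-1}+\nu^{-3}=\pm1$, we can choose $a$ to make this trace $2$. The
matrix is not the identity, because $v(-b)u(a')$ and $u(-a)v(b)$ have
different upper left entries. So $[x,x^g]$ has order $3$, against $(*)$.
\end{proof}

\subsection{Groups of exceptional type}

In view of Table~\ref{tab}, two families remain.

\begin{prop}\label{prop:Sz}
$G\ne\tw2B_2(q)$.
\end{prop}

\begin{proof}
We use the action on $q^2+1$ points and the basic facts in \cite{Su}. Here
$q\ge8$ is an odd power of $2$. Write $x=tt'$ with involutions $t,t'$, and let
$\omega$ be the unique fixed point of $t$. The involutions fixing $\omega$,
together with $1$, form a group $\{s(\beta)\mid\beta\in\FF_q\}\cong\FF_q^+$.
The stabiliser of $\omega$ and $\omega t'$ is a group
$H\cong\FF_q^\times$ inverted by $t'$. We choose the notation so that $H$ acts
on the $s(\beta)$ by multiplication and $t=s(1)$.

For $\alpha,\beta\ne0$, the element $e(\alpha,\beta)=s(\alpha)s(\beta)^{t'}$
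is a product of non-commuting involutions. So it is non-trivial, and both it
and its centraliser have odd order. By Sylow's theorem the involutions
inverting it are conjugate under its centraliser. Hence, if $e(\alpha,\beta)$
and $e(\alpha',\beta')$ are conjugate, so are the corresponding ordered pairs
of involutions. The conjugating element lies in $H$, and it follows that
$\alpha\beta=\alpha'\beta'$.

Now let $s=s(\beta)$ with $\beta\ne0,1$. As $t$ inverts $x$ and centralises
$s$, we have $s_1=s^{t'}$ and $s_{-1}=s_1^t$. By \eqref{eq:comm}, $[x,x^s]$ is
conjugate to $s_0s_1s_0s_{-1}=s_1^ss_1^t$, and therefore to
$$s_1^{st}s_1=(st\,s_1)^2=e(\beta+1,\beta)^2.$$
So $e(\beta+1,\beta)$ is a $p$-element, and so is $e(1,1)=x^2$. The product
$(\beta+1)\beta$ takes $q/2-1$ values, none of them $1$. We have found $q/2$
classes of non-trivial $p$-elements. But a Sylow $p$-subgroup lies in a cyclic
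torus of order $q\pm\sqrt{2q}+1$, on which an element of order $4$ acts
semiregularly. So there are at most $(q+\sqrt{2q})/4<q/2$ such classes.
\end{proof}

\begin{prop}\label{prop:Ree}
$G\ne{}^2G_2(q)$.
\end{prop}

\begin{proof}
Here $q\ge27$. Put $\rho=\sqrt{3q}$ and $T=C_G(x)$. By Table~\ref{tab},
$|T|=q+\rho+1$. For the structure and the characters of $G$ we refer to
\cite{Wa}. There is one class $I$ of involutions, of size $n=q^2(q^2-q+1)$.
For $t\in I$ we have $H:=C_G(t)\cong2\times\PSL_2(q)$. Join distinct
involutions if they commute. The resulting graph has valency $k=q^2-q$.

\smallskip\noindent
{\bf Step 1.} \emph{No vertex is mapped to a neighbour by $x$.}

Suppose that $s_0=s\in I$ commutes with $s_1$. Then $s_1$ also commutes with
$s_2$, so $[x,x^s]=s_2s_0$ by \eqref{eq:comm}. This $p$-element centralises
$s_1$. Non-trivial $p$-elements have centralisers of odd order, so $s_2=s_0$.
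But then $x^2$ centralises $s$, which is impossible for the same reason.

\smallskip\noindent
{\bf Step 2.} \emph{The images of $x$ under $\operatorname{Aut}(G)$ fill
$e\ge3$ classes.}

Let $\sigma$ be the Steinberg endomorphism of the algebraic group $G_2$ with
fixed points ${}^2G_2(3)$. It induces a generator of $\operatorname{Out}(G)$,
which has odd order. If $e=1$, then by the Lang--Steinberg theorem $x$ is
conjugate in the algebraic group to an element of ${}^2G_2(3)$. The
conjugation can be performed in $G$, as the centraliser of $x$ is connected.
Since ${}^2G_2(3)\cong\PSL_2(8).3$ has no non-trivial normal $p$-subgroup,
this contradicts minimality.

\smallskip\noindent
{\bf Step 3.} \emph{Let $m_\chi$ be the multiplicity of
$\chi\in\operatorname{Irr}(G)$ in $1_H^G$. If $\chi\ne1$ does not vanish on
$T\setminus\{1\}$, then $m_\chi/\chi(1)\le2/q^3$.}

By \cite{Wa}, the characters in question, with their values on
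$T\setminus\{1\}$, are:
\begin{itemize}
\item the Steinberg character $\mathrm{St}$, of degree $q^3$, with value $-1$;
\item two pairs of complex conjugate characters, with value $1$;
\item the exceptional characters of degree $(q^2-1)(q-\rho+1)$, whose values
sum to $1$. They agree on all elements of order prime to $|T|$.
\end{itemize}
The character $1+\mathrm{St}$ is afforded by the action on $q^3+1$ points. The
group $H$ is transitive on the $q+1$ fixed points of $t$. For any other point
$\omega$, the stabiliser of $\omega$ and $\omega t$ is cyclic of order $q-1$
and inverted by $t$, so $|H_\omega|=2$. Thus $H$ has three orbits and
$m_{\mathrm{St}}=2$.

Let $m',m''$ be the multiplicities for the two conjugate pairs, and $m$ the
common multiplicity of the exceptional characters. Then
$$0=1_H^G(x)=1-2+2m'+2m''+m.$$
So $m'=m''=0$ and $m=1$. The claim follows, since
$(q^2-1)(q-\rho+1)\ge q^3/2$.

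\smallskip\noindent
{\bf Step 4.} \emph{The contradiction.}

The adjacency matrix $A$ commutes with $G$. It acts on the multiplicity space
of each constituent $\chi$ of $1_H^G$ by a Hermitian matrix, of trace $a_\chi$
say. Then $a_1=k$ and
$$\sum_\chi\chi(1)a_\chi^2/m_\chi\le\tr A^2=nk.$$
Let $b_\chi$ be the mean value of $\chi$ on the $e$ classes of Step~2. Column
orthogonality gives $\sum_\chi|b_\chi|^2\le|T|/3$. Step~1 applies to each of
these classes, so $\sum_\chi a_\chi b_\chi=0$. By Cauchy--Schwarz and Step~3,
$$k^2=\Bigl|\sum_{\chi\ne1}a_\chi b_\chi\Bigr|^2
 \le nk\sum_{\chi\ne1}\frac{m_\chi}{\chi(1)}|b_\chi|^2
 \le nk\cdot\frac2{q^3}\cdot\frac{|T|}3.$$
This yields
$$1\le\frac23\cdot\frac{q^2-q+1}{q^2-q}\cdot\frac{q+\rho+1}q
 \le\frac23\cdot\frac{703}{702}\cdot\frac{37}{27}<1,$$
which is false.
\end{proof}

Case (2.4) is excluded by Lemma~\ref{lem:odd}. All the other almost simple
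cases are covered by Table~\ref{tab} and
Propositions~\ref{prop:spor}--\ref{prop:Ree}. This proves
Theorem~\ref{thm:as}.

\section{Proof of Theorem A}\label{sec:A}

\begin{proof}[Proof of Theorem~A]
A pair satisfying $(*)$ with $x\notin O_p(G)$ involves a minimal pair, which
again satisfies $(*)$. So let $(G,x)$ be minimal. By Theorem~\ref{thm:as} we
need only exclude cases (1) and (5) of Proposition~\ref{prop:list}.

In case (1), all commutators lie in the $p'$-group $V$. So $(*)$ says that the
conjugates of $x$ commute, and then $x\in O_p(G)$. In case (5), take
$g\in S_1$ of order $3$. Neither $g_0$ nor $g_2$ lies in the factor $S_1^x$.
By \eqref{eq:comm}, the component of $[x,x^g]$ in this factor is $g_1^{-2}$,
which has order $3$. This contradicts $(*)$, as $p=2$.

The last assertion of the theorem is verified in the following example.
\end{proof}

\begin{exmp}
Let $q\in\{4,8\}$, so that $q+1$ is a power of a prime $p$. In
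$G=\SL_2(q)$ let $c$ have order $p$. We use the notation of Case~2 of
Proposition~\ref{prop:class}. For $q=4$ we have $\kappa\notin\FF_2$ and
$Y=\{0,\kappa^2\}$. For $q=8$ we have $\kappa=1$ and $Y=\ker\Tr$. In both
cases $Y\setminus\{0\}\subseteq E$, so a commutator $[c,d]$ with $d\in c^G$
and non-zero trace has order dividing $q+1$. If the trace is $0$, then $c$ and
$d$ share an eigenvector over $\FF_{q^2}$. They then share its Galois
conjugate too, and commute. Hence $(*)$ holds.
\end{exmp}

\section{Other words}\label{sec:words}

Fix a word $w$ of length $\ell$ in $k$ variables. If $w$ is balanced, then
$w(x^{y_1},\ldots,x^{y_k})$ is a product of at most $2\ell$ conjugates
$(y_i^{\pm1})^{x^j}$ with $|j|\le\ell$. If the $y_i$ lie in an abelian group
$V$ normalised by $x$, written additively, this becomes
\begin{equation}\label{eq:lin}
w(x^{y_1},\ldots,x^{y_k})=\sum_iy_iD_i(x).
\end{equation}
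The proof of Theorem~C transfers \eqref{eq:lin} to simple groups. In large
rank we choose $y_i$ so that the relevant conjugates commute. In bounded rank
we apply \eqref{eq:lin} in the Lie algebra.

\subsection{Alternating groups and classical groups of large rank}

\begin{prop}\label{prop:large}
Let $p$ be admissible, and let $(G,x)$ be a minimal pair satisfying $(*_w)$.
Then $p\le6\ell+3$ in case {\rm(2.1)}, $n\le4\ell+1$ in case {\rm(2.4)}, and
$m\le2\ell$ in case {\rm(5)}.
\end{prop}

\begin{proof}
Suppose that the stated bound fails. Let $r$ be the defining characteristic in
case (2.4), and $r=3$ otherwise. Since $r\ne p$ and $p$ is admissible, some
$D_i$ is non-zero modulo $r$. It suffices to find $g\in G$ whose conjugates
$g^{x^j}$, $|j|\le\ell$, form a basis of an elementary abelian $r$-group.
Indeed, taking $y_i=g$ and the other $y$'s trivial then gives the value
$\prod_j(g^{x^j})^{d_{ij}}$ of $w$, which has order $r$.

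In case (2.1), write $x=(0,1,\ldots,p-1)$ and take $g=(0,2\ell+1,4\ell+2)$. In
case (5), take $g\in S_1$ of order $3$.

In case (2.4), lift $x$ to the special linear or unitary group. It acts
irreducibly on the natural module. There are a vector $v\ne0$ and a linear
form $f\ne0$ with $f(vx^j)=0$ for $|j|\le2\ell$, such that
$g\colon u\mapsto u+f(u)v$ lies in the group. In the linear case this holds
because $n>4\ell+1$. In the unitary case take $f=\lambda(\,\cdot\,,v)$ with
$\lambda^q=-\lambda\ne0$. The conditions $(vx^j,v)=0$ for $0\le j\le2\ell$
amount to $4\ell+1$ homogeneous quadratic equations in $2n$ variables over
$\FF_q$. They have a non-zero solution by the Chevalley--Warning theorem.

The product of any two of the maps $g^{x^j}-1$, $|j|\le\ell$, is zero. These
maps are linearly independent, because the vectors $vx^j$ are. So the image of
$g$ in $G$ is as required.
\end{proof}

\subsection{Groups of Lie type of bounded rank}

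We use Hrushovski's twisted Lang--Weil theorem (\cite[Thm.~1.1]{Hr}; see also
\cite{SV}) in the following form. Let $X$ be an irreducible affine variety
over $\overline\FF_Q$, and let $X^{(Q)}$ be its image under the $Q$-th power
map $\mathrm{Fr}_Q$. Let $W\subseteq X\times X^{(Q)}$ be closed and
irreducible, with both projections dominant and quasi-finite. Then $W$
contains a point $(a,\mathrm{Fr}_Q(a))$, provided that $Q$ is large in terms
of the complexity of $X$ and $W$. Here complexity means a bound for the number
of variables and for the number and degrees of the defining equations.

Let $\bG$ be a simple simply connected algebraic group with Lie algebra
$\mathfrak g$. Let $F$ be a Steinberg endomorphism of $\bG$, and $\bB$ an
$F$-stable Borel subgroup with Lie algebra $\mathfrak b$.

\begin{lem}\label{lem:borel}
Let $\phi\colon\bG^n\to\bG$ be a product of at most $L$ factors, each a
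coordinate or its inverse conjugated by a fixed element of $\bG$. Suppose that
$\phi$ commutes with $F$, and that the image of the differential $d\phi_1$
contains the sum $\mathfrak m$ of the root spaces of some maximal torus $\bT$.
If $|\bG^F|$ is large in terms of $n$, $L$ and the rank of $\bG$, then
$\phi(y)\in\bB^F\setminus Z(\bG)$ for some $y\in(\bG^F)^n$.
\end{lem}

\begin{proof}
We first show that $\mathfrak m+\mathfrak b=\mathfrak g$. Let
$\xi\in\mathfrak g^*$ vanish on both summands. Since $\xi$ vanishes on
$\mathfrak m$, it is fixed by $\bT$. Its orbit under a Borel subgroup
containing $\bT$ is then an orbit of a unipotent group, hence closed. As the
flag variety is complete, the $\bG$-orbit of $\xi$ is closed too. Since $\xi$
vanishes on $\mathfrak b$, a suitable cocharacter of $\bB$ contracts $\xi$ to
$0$. So $\xi=0$.

Thus $\phi$ is transversal to $\bB$ at the identity. Hence $\phi^{-1}(\bB)$ is
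smooth there, with tangent space $d\phi_1^{-1}(\mathfrak b)$. Exactly one
irreducible component $Y$ passes through the identity, and so $F(Y)=Y$. The
image of its tangent space contains $\mathfrak m\cap\mathfrak b$, and
$$\dim(\mathfrak m\cap\mathfrak b)=\dim\bB-\dim\bT>0.$$
So $\phi$ is not constant on $Y$, and $\phi(Y)$ is not contained in the finite
group $Z(\bG)$. Choose a defining equation $f$ of $Z(\bG)$ with
$f\circ\phi\ne0$ on $Y$, and put $X=\{y\in Y\mid f(\phi(y))\ne0\}$. The
complexity of $X$ is bounded in terms of $n$, $L$ and the rank.

We may write $F=\gamma\circ\mathrm{Fr}_Q$, where $\gamma$ is the identity, a
graph automorphism or an exceptional isogeny. Then $\gamma$ maps $Y^{(Q)}$
bijectively onto $Y$. Apply the twisted Lang--Weil theorem to
$$W=\{(a,b)\in X\times X^{(Q)}\mid a=\gamma(b)\}.$$
For large $Q$ it yields a point $y\in X$ with $F(y)=y$.
\end{proof}

\begin{prop}\label{prop:bounded}
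Let $p$ be admissible, and let $(G,x)$ be a minimal pair satisfying $(*_w)$ in
one of the cases {\rm(2.3)--(2.5)}, {\rm(4)} or {\rm(5)}. Then $|G|$ is bounded
in terms of $w$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:large}, the Lie rank is bounded, and so is $m$ in
case (5). In particular we may assume that $q\ne9$ in case (5). Write a simple
factor of the socle as $\bG^F/Z(\bG^F)$. In all cases $p$ does not divide
$|\bB^F/Z(\bG^F)|$.

Suppose first that $G$ is almost simple. Then $x$ acts as conjugation by a
regular element of a maximal torus $\bT$ of $\bG$, and this action commutes
with $F$. Put $\phi(y)=w(x^{y_1},\ldots,x^{y_k})$ for $y\in\bG^k$. The
differential $d\phi_1\colon\mathfrak g^k\to\mathfrak g$ is given by the right
side of \eqref{eq:lin}. On each root space of $\bT$, the element $x$ acts by a
scalar $\zeta\ne1$ of $p$-power order. By admissibility some $D_i(\zeta)$ is
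non-zero, so this root space lies in the image of $d\phi_1$. If $|G|$ is
large, Lemma~\ref{lem:borel} gives a value of $w$ which is a non-trivial
$p'$-element of $G$. This contradicts $(*_w)$.

In case (5), $q$ is prime and $x\in\PGL_2(q)\wr\mathfrak S_m$. So $x$ acts on
$\bG^m$, where $\bG=\SL_2$, and acts semisimply on $\mathfrak g^m$. Define
$\phi\colon(\bG^m)^k\to\bG^m$ as before. The image of $d\phi_1$ contains all
eigenspaces of $x$ with eigenvalue different from $1$, hence it contains
$\mathfrak g^m(x-1)$. This space projects onto the first summand
$\mathfrak g$, because $x$ moves that summand. Now apply
Lemma~\ref{lem:borel} to the first component of $\phi$.
\end{proof}

\subsection{Defining characteristic and conclusion}

\begin{lem}\label{lem:unip}
Let $w\ne1$ be balanced, and let $x\in\PSL_2(p)$ have order $p$. If
$p>\max(k,4\ell+1)$, then $(*_w)$ fails.
\end{lem}

\begin{proof}
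The word $w$ is not conjugate to a power of a variable. After conjugating it
we may therefore write
$w(c_1,\ldots,c_k)=c_{i_1}^{e_1}\cdots c_{i_h}^{e_h}$, where $2\le h\le\ell$,
$0<|e_j|\le\ell$, and cyclically adjacent indices differ.

Choose conjugates of $x$ in $k$ different Sylow $p$-subgroups, and lift them
to unipotent matrices $1+N_i$. The $N_i$ are nilpotent of rank one with
distinct images, so $\tr(N_{i_1}\cdots N_{i_h})\ne0$. For $a\in\FF_p^\times$
the matrices $c_i=1+a^2N_i$ again represent conjugates of $x$. The trace of
$w(c_1,\ldots,c_k)$ is a polynomial in $a$ of degree $2h$, with leading
coefficient $e_1\cdots e_h\tr(N_{i_1}\cdots N_{i_h})$. It takes the values
$\pm2$ at most $4\ell<p-1$ times. So some value of $w$ is not a $p$-element.
\end{proof}

\begin{proof}[Proof of Theorem~C]
(i) Let $\zeta\ne1$ be an element of $p$-power order in a finite field $K$.
Form the Frobenius group $G=K\rtimes\seq x$, where $x$ is multiplication by
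$\zeta$. Then $O_p(G)=1$. If $w$ has exponent sum $\sigma\ne0$, choose $\zeta$
with $\zeta^\sigma\ne1$. All values of $w$ on $x^G$ then lie outside $K$, so
they are $p$-elements. If $w$ is balanced, choose $\zeta$ to be a common zero
of the $D_i$. Then all values are trivial by \eqref{eq:lin}.

(ii) We may assume that $(G,x)$ is minimal. In case (1) of
Proposition~\ref{prop:list}, $V$ is a finite field on which $x$ acts as an
element $\zeta\ne1$ of $p$-power order. By $(*_w)$ all the values
\eqref{eq:lin} vanish. So $\zeta$ is a common zero of the $D_i$, contrary to
admissibility. In the other cases $G$ is non-solvable. Cases (2.6) and (3)
contain finitely many groups. In the remaining ones $|G|$ is bounded in terms
of $w$ by Propositions~\ref{prop:large} and~\ref{prop:bounded} and
Lemma~\ref{lem:unip}.

The final assertion holds because $p$ divides $|H/N|$ in (ii).
\end{proof}

\begin{proof}[Proof of Corollary~D]
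Assume (iii). The Laurent polynomials $D_i/D_w$ have no common factor, so they
generate an ideal of finite index in $\ZZ[t,t^{-1}]$. Their common zeros in
finite fields therefore have bounded multiplicative order, and so do the zeros
of $D_w$. Hence all large primes are admissible, and (ii) follows from
Theorem~C. Trivially (ii) implies (i).

Suppose that (iii) fails. By Theorem~C(i) it suffices to show that no large
prime is admissible, and we may assume that $w$ is balanced. If some prime $r$
divides $D_w$, then no $p\ne r$ is admissible. Otherwise $D_w$ has a complex
zero $\alpha\ne0$ which is not a root of unity. By Schinzel's theorem on
primitive divisors \cite{Sch}, for every large $n$ there is a prime ideal of
$\mathbb Q(\alpha)$ modulo which $\alpha$ is a unit of order exactly $n$. For
$n=p$, the residue of $\alpha$ is a common zero of the $D_i$ of order $p$.
\end{proof}

\end{document}
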